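# A greedy proof of the 1/2 guarantee for online matching with independent demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aouad and Ma gave a polynomial-time 1/2-competitive algorithm for edge-weighted online matching when each query type has an independent, arbitrarily distributed demand and an adversary orders the queries. They solve an exponential-size linear program, round its solution losslessly, and apply a prophet inequality at every resource. We obtain the same guarantee, against the same linear program, with none of these three steps. One greedy loop builds a list of resources for each type, and the $\ell$-th query of a type goes to the $\ell$-th resource on its list. The analysis takes about a page and uses no outside result. The algorithm is deterministic.

## 1. The theorem

### Model

There are resources $i\in[n]$ with positive integer inventories $k_i$, and query types $j\in[m]$. Serving a query of type $j$ with one unit of resource $i$ earns $r_{ij}\ge0$. The number of queries of type $j$ is a nonnegative integer random variable $D_j$. The demands $D_1,\dots,D_m$ are independent, and their distributions are known and arbitrary.

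An adversary sees $D=(D_1,\dots,D_m)$ and chooses the arrival order $\sigma$. The algorithm does not see $D$. It must irrevocably match or discard each query on arrival. Its performance is

$$\mathsf{ALG}=\mathbb E_D\Big[\min_\sigma\ (\text{reward earned on the order }\sigma)\Big].$$

This is the model Indep ∩ Adv of [1]. Let $\mathsf{OFF}$ be the expected reward of the best matching in hindsight. Write $k(S)=\sum_{i\in S}k_i$. The *truncated LP* of [1] maximizes $\sum_{i,j}r_{ij}x_{ij}$ over $x\ge0$ subject to

$$\sum_j x_{ij}\le k_i\qquad(i\in[n]),\tag{1}$$

$$\sum_{i\in S}x_{ij}\le \mathbb E\min\{D_j,k(S)\}\qquad(S\subseteq[n],\ j\in[m]).\tag{2}$$

Call its value $\mathsf{LP}$. Every matching uses resource $i$ at most $k_i$ times and assigns at most $\min\{D_j,k(S)\}$ queries of type $j$ to $S$. The expected match counts of the hindsight optimum are therefore feasible, so $\mathsf{OFF}\le\mathsf{LP}$.

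**Theorem.** *Let $K=\sum_i k_i$. There is a deterministic polynomial-time online algorithm with*

$$\mathsf{ALG}\ \ge\ \tfrac12\,\mathsf{LP}\ \ge\ \tfrac12\,\mathsf{OFF}.$$

*Given the rewards and the probabilities $\Pr[D_j\ge\ell]$ for $\ell\le K$, it uses $O(Km\log(K+m))$ arithmetic operations and comparisons in preprocessing, and $O(1)$ per query.*

As in [1], the running time is measured with each unit of inventory represented separately.

### Previous results

The constant 1/2 goes back to the single-item prophet inequality [5, 8]. Alaei, Hajiaghayi and Liaghat [2] obtained it for matching with serially independent arrivals.

For the present model, the guarantee $\mathsf{ALG}\ge\frac12\mathsf{LP}$ in polynomial time is the main theorem of Aouad and Ma [1, Theorems 1 and 3]. They also show that 1/2 is optimal [1, Proposition 2]. Their algorithm is randomized. Their proof, the only one I know of in the literature, has three parts:

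1. Solve the truncated LP with a separation oracle.
2. Convert each column of the solution into a random routing with exactly the prescribed marginals. This *lossless rounding* is verified by an induction with five invariants.
3. Apply a threshold prophet inequality at each resource.

Part 2 can be shortened by quoting the vertex description of a polymatroid [4] and an algorithmic form of Carathéodory's theorem. That moves the work into the citations and leaves parts 1 and 3 in place.

In their appendix on derandomization, Aouad and Ma sketch a simulation-based method with ratio $\frac12-O(\varepsilon)$. They remark that finding a deterministic 1/2-competitive algorithm could be intractable.

### What is new

The proof below removes all three parts by using a different algorithm. The LP is never solved, nothing is rounded, and no prophet inequality is invoked. In addition, the ratio of exactly 1/2 is attained deterministically, with a number of operations nearly linear in $Km$.

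Several ingredients are familiar, and each is proved where it is used.

- The price update is the recursion of optimal stopping. Rusmevichientong, Sumida and Topaloglu [7] run such a recursion backward through a known sequence of periods to obtain a 1/2-approximate policy.
- Splitting a reward into a price and a surplus is standard for prophet inequalities [8]. So is handling an adversarial order through the smallest acceptable value [3, 6].
- The comparison of prefixes in Step 2 is the usual argument for the polymatroid greedy algorithm [4].

The new point is the order in which the recursion is run. There is no known time order to follow, so we always take the pair of largest current surplus. This one rule sorts the pairs at each resource by reward and the pairs at each type by surplus. The first ordering bounds $\mathsf{ALG}$ from below, and the second bounds $\mathsf{LP}$ from above.

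## 2. The algorithm

Assume for now that every $k_i=1$. Step 3 of the proof removes this assumption.

> **Preprocessing.** Give every resource $i$ the price $v_i=0$, and every type an empty list. Call a pair $(i,j)$ *eligible* if it has not been chosen and $r_{ij}>v_i$. While an eligible pair exists:
>
> 1. Choose an eligible pair $(i,j)$ maximizing $r_{ij}-v_i$, and record its *gain* $g_{ij}=r_{ij}-v_i$.
> 2. Append $i$ to the list of $j$. If it lands in position $\ell$, put $p_{ij}=\Pr[D_j\ge\ell]$.
> 3. Raise $v_i$ by $p_{ij}g_{ij}$. Equivalently,
> $$v_i\ \leftarrow\ (1-p_{ij})\,v_i+p_{ij}\,r_{ij}.\tag{3}$$
>
> **Online rule.** Send the $\ell$-th query of type $j$ to the $\ell$-th resource on the list of $j$. Match it if that resource exists and is still free. Otherwise discard it.

Ties are broken by any fixed rule. The prices play no role online.

*Example.* Let $r_{11}=8$, $r_{12}=6$, $r_{21}=3$ and $r_{22}=1$. Let $D_1$ be 0 or 2 with equal probability, and let $D_2=1$. The loop chooses $(1,1),(2,1),(1,2)$, with gains $8,3,2$. Type 1 gets the list $(1,2)$ and type 2 gets the list $(1)$. The final prices are $6$ and $3/2$, and $\mathsf{ALG}=15/2$ is their sum.

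## 3. Proof of the theorem

Let $V_i$ be the final price of resource $i$. Put $g_{ij}=p_{ij}=0$ for pairs that are never chosen. Adding up the price increases gives

$$W:=\sum_i V_i=\sum_{i,j}p_{ij}g_{ij}.\tag{4}$$

We show that $\mathsf{ALG}\ge W$ and $\mathsf{LP}\le2W$.

Prices never fall, and this has three consequences.

- **(a)** The pairs at a fixed resource are chosen in order of nonincreasing reward.
- **(b)** The gains along each type's list are nonincreasing.
- **(c)** Every pair satisfies $r_{ij}\le V_i+g_{ij}$.

To see this, suppose $(i,j)$ is chosen before $(i',j')$, and let $v$ be the prices when $(i,j)$ is chosen. The later pair is already eligible at that moment, so

$$g_{ij}=r_{ij}-v_i\ \ge\ r_{i'j'}-v_{i'}\ \ge\ g_{i'j'}.$$

Taking $i'=i$ gives (a), and taking $j'=j$ gives (b). For (c), a chosen pair has $r_{ij}=v_i+g_{ij}\le V_i+g_{ij}$. A pair that is never chosen has $r_{ij}\le V_i$, because the loop stopped.

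### Step 1: $\mathsf{ALG}\ge W$

Call a chosen pair $(i,j)$ *active* if $D_j$ is at least the position of $i$ on the list of $j$. This event has probability $p_{ij}$ and depends only on $D_j$. Let $Y_i$ be the smallest reward among the active pairs at $i$, with $Y_i=0$ if there are none.

Resource $i$ is sent one query for each of its active pairs, and it accepts the first to arrive. It therefore earns at least $Y_i$ in every arrival order.

We claim that $\mathbb E Y_i=V_i$. Follow $Y_i$ during preprocessing, counting only the pairs chosen so far. Initially $Y_i=0=v_i$. When $(i,j)$ is chosen, its reward is the smallest so far at $i$, by (a). So $Y_i$ becomes $r_{ij}$ if this pair is active, and is unchanged otherwise. The old $Y_i$ depends only on the demands of types other than $j$, so it is independent of whether $(i,j)$ is active. Hence

$$\mathbb E Y_i^{\rm new}=(1-p_{ij})\,\mathbb E Y_i^{\rm old}+p_{ij}\,r_{ij}.$$

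This is the update (3), so $\mathbb E Y_i=v_i$ throughout. At the end, $\mathsf{ALG}\ge\sum_i\mathbb E Y_i=W$.

### Step 2: $\mathsf{LP}\le2W$

Let $x$ be feasible, and fix a type $j$. For $t\ge0$, the set $S_t=\{i:g_{ij}>t\}$ is a prefix of the list of $j$, by (b). Constraint (2) then gives

$$\sum_{i\in S_t}x_{ij}\ \le\ \mathbb E\min\{D_j,|S_t|\}\ =\ \sum_{\ell=1}^{|S_t|}\Pr[D_j\ge\ell]\ =\ \sum_{i\in S_t}p_{ij}.$$

Integrating over $t\ge0$ yields $\sum_i g_{ij}x_{ij}\le\sum_i g_{ij}p_{ij}$. Combining this with (c), (1) and (4),

$$\sum_{i,j}r_{ij}x_{ij}\ \le\ \sum_iV_i\sum_jx_{ij}+\sum_{i,j}g_{ij}x_{ij}\ \le\ \sum_iV_i+\sum_{i,j}g_{ij}p_{ij}\ =\ 2W.$$

This proves $\mathsf{ALG}\ge\frac12\mathsf{LP}$ for unit inventories.

### Step 3: general inventories

As in [1], replace resource $i$ by $k_i$ unit copies, and run the algorithm on the copies. It suffices to check that this splitting does not lower the LP value.

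Given a feasible $x$ for the original LP, assign $x_{ij}/k_i$ to each pair consisting of a copy of $i$ and the type $j$. The objective is unchanged, and (1) holds for each copy.

To check (2), consider a set containing $s_i$ copies of each resource $i$. Draw a random set $S\subseteq[n]$, independently of $D$, that contains each $i$ with probability $s_i/k_i$. Then $\mathbb E\,k(S)=\sum_i s_i$, and

$$\sum_i s_i\frac{x_{ij}}{k_i}\ =\ \mathbb E_S\sum_{i\in S}x_{ij}\ \le\ \mathbb E_D\,\mathbb E_S\min\{D_j,k(S)\}\ \le\ \mathbb E_D\min\Big\{D_j,\sum_i s_i\Big\}.$$

The last step holds because the mean of a minimum is at most the minimum of the means. This is (2) for the given set of copies.

### Running time

For each of the $K$ copies, sort the types by reward. Keep a heap containing the best unchosen pair of each copy, keyed by $r_{ij}-v_i$. There are at most $Km$ iterations, and each changes only one heap entry. The total is $O(Km\log(K+m))$ operations.

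Each price undergoes at most $m$ updates (3), whose parameters $p_{ij}$ and $r_{ij}$ are input numbers. For rational input, all numbers therefore have polynomial bit length. Online, each query needs one counter increment, one list lookup and one availability test. ∎

## 4. Negatively associated demands

Aouad and Ma extend their guarantee to negatively associated demands [1, Appendix B], in order to cover serially independent arrivals. Negative association means that bounded nondecreasing functions of disjoint sets of demands have nonpositive covariance. The algorithm above covers this case unchanged.

**Proposition.** *The theorem also holds when $D_1,\dots,D_m$ are negatively associated.*

*Proof.* Independence was used only to compute $\mathbb E Y_i$, so it suffices to show $\mathbb E Y_i\ge V_i$.

Fix a unit resource $i$, and number its chosen pairs $1,\dots,s$ in the order of choice. Let $g_t$ be the gain of pair $t$, let $A_t$ be the indicator that it is active, and let $p_t=\mathbb E A_t$. Let $\Delta_t$ be the value of $Y_i-v_i$ after pair $t$ is chosen, with $\Delta_0=0$. The updates of $Y_i$ and $v_i$ in Step 1 give

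$$\Delta_t=(1-A_t)\,\Delta_{t-1}+g_t\,(A_t-p_t).$$

Unrolling this recursion,

$$Y_i-V_i=\sum_{t=1}^s g_t\,(A_t-p_t)\prod_{u>t}(1-A_u).$$

Here $A_t$ is a nondecreasing function of one demand, and the product is a nonincreasing function of other demands. By negative association their covariance is nonnegative. Every summand therefore has nonnegative expectation. ∎
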